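\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qb}{\breve{\mathbb{Q}}_p}
\newcommand{\Zb}{\breve{\mathbb{Z}}_p}
\newcommand{\Kb}{\breve{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spd}{\operatorname{Spd}}
\newcommand{\Spf}{\operatorname{Spf}}

\begin{document}

\title{Basic Ekedahl-Oort strata before perfection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
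We show that the basic Ekedahl-Oort (EKOR) strata of every Shimura variety of Hodge type, at every prime and every parahoric level, are isomorphic as schemes to unions of Deligne-Lusztig varieties, and we identify the closures of their components. This extends a theorem of Hoeve on $\mathcal{A}_g$. In this generality the description was known only up to perfection.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $k$ an algebraic closure of $\mathbb{F}_p$. Building on work of Harashita \cite{Ha}, Hoeve proved that an Ekedahl-Oort stratum of $\mathcal{A}_g$ inside the supersingular locus is isomorphic, as a stack, to a disjoint union of finite quotients of a fine Deligne-Lusztig variety (\cite{Ho}, theorem 1.2). Such a statement has two parts: a description of the points, and the absence of inseparability. The first part has since been extended to arbitrary groups. We extend the second part to all Shimura varieties of Hodge type, and to closures.

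We need some notation. Let $G$ be a connected reductive group over $\Qp$, let $\mu$ be a minuscule cocharacter and let $\cG$ be a parahoric model of $G$. Put $\Zb=W(k)$ and $\Qb=\Zb[1/p]$, with Frobenius $\sigma$. Choose a $\sigma$-stable Iwahori subgroup $I$ in $\Kb=\cG(\Zb)$. Let $\Adm$ be the $\mu$-admissible subset of the Iwahori-Weyl group $\widetilde W$, and let ${}^K\!\Adm$ consist of those $w\in\Adm$ that are minimal in $W_Kw$. For $b\in G(\Qb)$ we have perfect schemes
\[
X(b)=\{g\Kb \mid g^{-1}b\sigma(g)\in\Kb\,\Adm\,\Kb\}=\bigsqcup_{w\in{}^K\!\Adm}X_w(b).
\]
The stratum $X_w(b)$ consists of the cosets having a representative with $g^{-1}b\sigma(g)\in IwI$. The $\sigma$-centralizer $J_b(\Qp)$ acts on it. The same condition on Frobenius defines the EKOR strata of a Shimura variety \cite{HR}. At hyperspecial level these are the Ekedahl-Oort strata.

Call $w$ \emph{pure} if $IwI$ lies in a single $\sigma$-conjugacy class $[b]$, and \emph{basic} if moreover this class is basic. For $\mathcal{A}_g$ the basic $w$ index the strata in the supersingular locus. To a pure $w\in{}^K\!\Adm$ we attach in section \ref{sec:DL} a smooth irreducible fine Deligne-Lusztig variety $Y_w$. We write $\overline Y_w$ for its closure in the ambient flag variety. The best general result so far is due to G\"ortz, He and Nie.

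\begin{thm}[\cite{GH}, section 4.1; \cite{GHN19}, propositions 5.6 and 5.7]\label{thm:GHN}
If $w\in{}^K\!\Adm$ is basic, then $X_w(b)$ is the disjoint union of the $J_b(\Qp)$-translates of $Y_w^{\perf}$. The stabilizer $J_w$ of $Y_w^{\perf}$ is compact and open.
\end{thm}

Wang \cite{Wa} transfers this to Shimura varieties and matches it with the indexing in \cite{Ho}. However, perfection does not see tangent spaces or inseparable covers, so theorem \ref{thm:GHN} does not contain Hoeve's theorem. Isomorphisms of schemes have been obtained one family at a time, for instance in \cite{GY}, \cite{GHo}, \cite{VW}, \cite{HP} and \cite{Mu}; see \cite{GHN20}, section 6.1, for a survey. Our main theorem treats all data of Hodge type at once. It has no hypothesis on $p$, on ramification or on the parahoric.

\begin{thm}\label{thm:main}
Let $(\mathsf G,\mathsf X)$ be a Shimura datum of Hodge type with $\mathsf G_{\Qp}=G$. Let $\cS$ be the special fibre over $k$ of its canonical integral model of level $\cG(\mathbb{Z}_p)K^p$. Let $w\in{}^K\!\Adm$ be basic, with EKOR stratum $\cS_w$.
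\begin{enumerate}
\item There is an isomorphism of stacks
\[
\coprod_{\xi\in\Xi_w}[Y_w/\Gamma_\xi]\xrightarrow{\ \sim\ }\cS_w .
\]
Here $\Xi_w$ is the finite set \eqref{eq:Xi}. The groups $\Gamma_\xi$ are finite, and trivial if $K^p$ is neat.
\item Each of the morphisms $Y_w\to\cS$ extends to a finite unramified morphism $\overline Y_w\to\cS$. For all sufficiently small $K^p$ these are closed immersions.
\end{enumerate}
\end{thm}

For $\mathsf G=\mathrm{GSp}_{2g}$ and level $\mathsf G(\widehat{\mathbb Z})$, part (1) is Hoeve's isomorphism over $k$. We deduce theorem \ref{thm:main} from a local result, which also covers strata that are not basic. Recall that $(G,\mu)$ is of \emph{abelian type} if it has the same adjoint pair as some $(G_1,\mu_1)$ admitting a faithful representation on which $\mu_1$ has weights in $\{0,1\}$.

\begin{thm}\label{thm:local}
Let $(G,\mu)$ be of abelian type and let $w\in{}^K\!\Adm$ be pure, with class $[b]$. Suppose that the integral local Shimura variety of $(\cG,b,\mu)$ exists as a normal flat formal scheme $\cM$, and let $\cM_w\subset\cM_{\mathrm{red}}$ be the stratum with perfection $X_w(b)$. Then $J_b(\Qp)$ permutes the irreducible components of $\cM_w$ transitively. Each of them is isomorphic to $Y_w$, and its closure is isomorphic to $\overline Y_w$.
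\end{thm}

The formal scheme $\cM$ is known to exist if $p>2$ \cite{PR2}, and for every $p$ if the datum comes from a point on a Shimura variety of Hodge type \cite{PR1}, \cite{DHKZ}. In the Siegel case it is the Rapoport-Zink space, and theorem \ref{thm:local} applies to every Ekedahl-Oort stratum that lies in a single Newton stratum.

If $(G,\mu)$ is fully Hodge-Newton decomposable, then the basic locus is a union of basic strata \cite{GHN19}. So we obtain the Bruhat-Tits stratification on the level of schemes.

\begin{cor}
Let $(G,\mu)$ be of abelian type and fully Hodge-Newton decomposable, let $b$ be basic, and suppose that $\cM$ exists. Then $\cM_{\mathrm{red}}$ is stratified by fine Deligne-Lusztig varieties, and each of its irreducible components is isomorphic to some $\overline Y_w$.
\end{cor}

We do not treat local data that are not of abelian type. The global theorem is restricted to Hodge type only because of the uniformization theorem that we quote.

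The proof compares two subsheaves of the structure sheaf of one perfect scheme. For one inclusion we read off flags from the kernel of an isogeny (section \ref{sec:flags}). This generalizes the use of Moret-Bailly families in \cite{Ho} and \cite{VW}. For the other we lift a family to characteristic zero and use that $\cM$ is normal (section \ref{sec:lift}). This is modelled on the use of Breuil-Kisin modules in \cite{Ki} and \cite{PR1}, and it needs no local model diagram.

\subsubsection*{Conventions}
Locally closed subsets carry the reduced structure. For a reduced $k$-scheme $Y$ we regard $\cO_Y$ as a subsheaf of $\cO_Y^{\perf}$. Formal schemes are locally formally of finite type over a finite extension of $\Zb$. Dieudonn\'e theory is contravariant. Accordingly, our $\mu$ is the inverse of the cocharacter in \cite{SW}, \cite{PR1} and \cite{PR2}, and our representations are dual to theirs.

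\section{Deligne-Lusztig varieties}\label{sec:DL}

Let $S$ be a maximal $\Qb$-split torus, defined over $\Qp$, whose apartment $\mathfrak A$ in the extended building contains the alcove $\mathfrak a$ of $I$. For a cocharacter $\lambda$, the element $\lambda(p)$ acts on $\mathfrak A$ as translation by $-\lambda$. Choose a $\sigma$-fixed point $x_0\in\overline{\mathfrak a}$ with parahoric subgroup $\Kb$. Choose also an inner product on $X_*(S)_{\mathbb R}$ that is invariant under $\sigma$ and the Weyl group. We write $\nu_c$ for the Newton cocharacter of $c\in G(\Qb)$.

\subsection{Coarse Deligne-Lusztig varieties}\label{sub:coarse}

Let $b\in G(\Qb)$ normalize $S$, and put $F=b\sigma$ and $\nu=\nu_b$. On $G(\Qb)$ we let $F$ act by $F(g)=b\sigma(g)b^{-1}$. For sufficiently divisible $n$, the map $F^n$ acts on $\mathfrak A$ as translation by $-n\nu$. Let $M\subset G_{\Qb}$ be the centralizer of $\nu$. With the Frobenius $F$ it descends to the group $J_b$.

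Let $x\in\mathfrak A$ be a point such that
\begin{equation}\label{eq:x}
F(x)=x-\nu,\quad\text{and $x$, $x_0$ lie in the closure of one alcove of $M$.}
\end{equation}
Let $\cP$ be the parahoric group scheme of $M$ at $x$, and put $P=\cP(\Zb)$. Then $F$ preserves $P$ and induces a Frobenius endomorphism of the reductive quotient $L$ of $\cP_k$. The group $P\cap\Kb$ is the inverse image of a parabolic subgroup $Q\subset L$. The roots of $L$ that do not occur in $Q$ are those $a$ with $a(x_0-x)<0$.

The orbit $P\Kb/\Kb=(L/Q)^{\perf}$ is closed in the Witt vector affine flag variety. Define a closed subvariety $Y\subset L/Q$ by
\[
Y^{\perf}=X(b)\cap P\Kb/\Kb .
\]
The set of $h\in P$ with $hb\in\Kb\,\Adm\,\Kb$ is stable under $P\cap\Kb$ on the left and under $F(P\cap\Kb)$ on the right. So it is the inverse image of a closed union $\Omega\subset L$ of $(Q,F(Q))$-double cosets, and
\[
Y=\{gQ\mid g^{-1}F(g)\in\Omega\}.
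\]
Thus $Y$ is a union of coarse Deligne-Lusztig varieties, one for each double coset in $\Omega$. The Lang map is \'etale. Hence the double cosets that are open in $\Omega$ give a smooth dense open subset $Y^\circ\subset Y$.

\begin{lem}\label{lem:split}
A local section of $\cO_Y^{\perf}$ that lies in $\cO_Y$ over $Y^\circ$ lies in $\cO_Y$.
\end{lem}

\begin{proof}
The union of Schubert varieties $\Omega/F(Q)$ is Frobenius split (\cite{BK}, theorem 2.2.5). The inverse image of $Y$ in $L$ is smooth over $\Omega/F(Q)$, and smooth and surjective over $Y$. So $Y$ is locally Frobenius split, say by $\psi$. If $f$ is regular on $Y^\circ$ and $f^p$ is regular, then $f=\psi(f^p)$ is regular. Now use induction on the least $n$ such that $f^{p^n}$ is regular.
\end{proof}

\begin{lem}\label{lem:lift}
Let $t_1,\dots,t_d$ be local parameters at $y\in Y^\circ(k)$. Put $A=\Zb[[t_1,\dots,t_d]]$, with $\sigma(t_i)=t_i^p$. Let $g\in\cP(A)$ lift the tautological point of $Y(A/p)$, and put $b_0=g(0)^{-1}b\sigma(g(0))$. Then
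\[
g^{-1}b\sigma(g)=k_1b_0k_2\qquad\text{with } k_1,k_2\in\cG(A),\quad k_1(0)=k_2(0)=1 .
\]
\end{lem}

\begin{proof}
Lifts $g$ exist because $\cP$ and $\cP_k\to L/Q$ are smooth. Put $c=b_0b^{-1}\in P$, and denote images in $L$ by a bar. An intersection of two parabolic subgroups is smooth, so $Q\times F(Q)\to Q\bar cF(Q)$ is smooth. Hence the image of $g^{-1}F(g)$ in $L(A/p)$ is $\bar q_1\bar c\bar q_2$, where $\bar q_1\in Q(A/p)$ and $\bar q_2\in F(Q)(A/p)$ are trivial at the origin. Lift $\bar q_2$ to $q_2\in\cP(A)$ with $q_2(0)=1$, and define $q_1$ by $g^{-1}F(g)=q_1cq_2$.

Then $q_1$ is an $A$-point of the dilatation of $\cP$ along the inverse image of $Q$. This dilatation is smooth and affine, and its $\Zb$-points lie in $\Kb$. So it maps to $\cG$ (\cite{BT84}, 1.7), and $k_1=q_1$ lies in $\cG(A)$. Since $F(P\cap\Kb)\subset b\Kb b^{-1}$, the same argument gives $k_2=b^{-1}q_2b\in\cG(A)$.
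\end{proof}

\subsection{Fine Deligne-Lusztig varieties}

Suppose that $Q$ contains an $F$-stable Borel subgroup $B$. Let $u$ be an element of the Weyl group of $L$ that is minimal in $W_Qu$. The \emph{fine Deligne-Lusztig variety} $Y(u)$ is the image of $\{gB\mid g^{-1}F(g)\in BuB\}$ in $L/Q$. These are the varieties of Lusztig and B\'edard used in \cite{Ho}, section 2.2. They are locally closed and smooth of dimension $\ell(u)$. If $u$ lies in no proper $F$-stable standard parabolic subgroup, then $Y(u)$ is irreducible \cite{BR}.

To attach such a variety to a pure element we need a form of the Hodge-Newton decomposition (compare \cite{GHN15}). For $w\in\widetilde W$ let $\nu_w$ be the Newton cocharacter of a representative $\dot w$. Let $M_w$ be its centralizer and put $I_w=I\cap M_w(\Qb)$.

\begin{lem}\label{lem:HN}
If $w\in\widetilde W$ is pure, then every $c\in IwI$ is $\sigma$-conjugate under $I$ to an element of $I_w\dot w\sigma(I_w)$.
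\end{lem}

\begin{proof}
We prove the following statement.
\begin{equation}\tag{$*$}
\text{For all $c\in IwI$, the cocharacter $\nu_c$ is $I$-conjugate to $\nu_w$.}
\end{equation}
This suffices. Indeed, if $\nu_c=\nu_w$, then $c\dot w^{-1}\in M_w(\Qb)$, and the Bruhat decomposition of $M_w$ gives $c\in I_w\dot w\sigma(I_w)$.

By He and Nie \cite{HN} (see also \cite{He}, theorem 2.3), a sequence of moves $w\mapsto sw\sigma(s)$, with $s$ simple and without increase in length, leads from $w$ to an element $uz$ of the following kind. The element $z$ is $\sigma$-straight, $z\sigma$ permutes a set $J$ of simple reflections with $W_J$ finite, $z$ is minimal in $W_Jz$, and $u\in W_J$. We check $(*)$ for $uz$ and then go back along the sequence, using induction on the length.

Every element of $IuzI$ is $\sigma$-conjugate to $\dot z$ under the parahoric subgroup $P_J$ (\cite{He}, proof of theorem 4.8). The group $W_J$ fixes $\nu_z=\nu_{uz}$, so $P_J=I(P_J\cap M_z)$. This gives $(*)$ for $uz$.

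Consider a nontrivial move that preserves the length. It relates $w=sy$ and $w'=y\sigma(s)$, both of length $\ell(y)+1$. One of them is pure if the other is. Assume $(*)$ for $w'$ and let $c\in IwI$. We may take $c=\dot sc'$ with $c'\in IyI$. Then $c''=c'\sigma(\dot s)$ lies in $Iw'I$. So there is an $i\in I$ with $\nu_{c''}=i\nu_{w'}i^{-1}$ and $c''\sigma(i)\in I\dot w'$. It follows that $c'\sigma(\dot si\dot s^{-1})\in IyI$. As $y\sigma(s)>y$, this forces $\dot si\dot s^{-1}\in I$. This element conjugates $\nu_w$ to $\nu_c$. The passage from $w$ to $w'$ is symmetric.

Finally let $w$ be pure and suppose that $w'=sw\sigma(s)$ has length $\ell(w)-2$. Up to $\sigma$-conjugation by $P_s=I\cup IsI$, the elements of $IwI$ are exactly those of $IswI\cup Iw'I$. So $sw$ and $w'$ are pure, and $|\nu_{sw}|=|\nu_w|$. Choose $y\in\mathfrak A$ such that $w\sigma(y)$ lies on the wall of $s$. Then $\nu_w$ and $\nu_{sw}$ are the orthogonal projections of the same vector $y-w\sigma(y)$ to the fixed spaces of the linear parts of $w\sigma$ and $sw\sigma$. These linear parts differ by a reflection, so one fixed space contains the other. Equality of the norms now gives $\nu_{sw}=\nu_w$. Hence $s$ fixes $\nu_w$. Therefore $\nu_{w'}=\nu_w$ and $P_s=I(P_s\cap M_w)$, and $(*)$ for $w$ follows from $(*)$ for $sw$ and $w'$.
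\end{proof}

\begin{prop}\label{prop:pure}
Let $w\in{}^K\!\Adm$ be pure. There are $b$ and $x$ as in section \ref{sub:coarse}, with $IwI\subset[b]$, and an irreducible fine Deligne-Lusztig variety $Y_w=Y(u)\subset Y$, such that the irreducible components of $X_w(b)$ are the $J_b(\Qp)$-translates of $Y_w^{\perf}$.
\end{prop}

\begin{proof}
Put $\nu=\nu_w$ and $M=M_w$. Let $\mathfrak a_M$ be the alcove of $M$ that contains $\mathfrak a$. Write $w=uz$ with $u$ in the affine Weyl group of $M$ and $z\sigma(\mathfrak a_M)=\mathfrak a_M$. Take $b=\dot z$. Both $\nu_b$ and $\nu$ are central in $M$, and their difference lies in the span of the coroots of $M$. So $\nu_b=\nu$.

Let $m\in I_wuI_w$. Then $mb\in IwI$. Its Newton cocharacter is $\nu+\nu'$, where $\nu'$ is the Newton cocharacter of $m$ for the group $J_b$. Since $\nu'$ factors through the derived group of $M$, it is orthogonal to $\nu$. Purity gives $\nu'=0$. So $I_wuI_w$ lies in a basic class of $J_b$. By \cite{GHN19}, proposition 5.6, this means that the smallest $F$-stable set of simple reflections of $M$ containing the support of $u$ generates a finite group. The corresponding facet of $\mathfrak a_M$ is stable under the map $F+\nu$, which has finite order. Let $x$ be a fixed point in this facet. Then \eqref{eq:x} holds.

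Let $B$ be the image of $I_w$ in $L$. No wall through $x_0$ separates $\mathfrak a$ from $w\mathfrak a\subset u\mathfrak a_M$. So $u$ is minimal in $W_Qu$. Thus $Y_w=Y(u)$ is defined and irreducible, and its perfection lies in $X_w(b)$.

By lemma \ref{lem:HN} a point of $X_w(b)$ has a representative $g$ with $g^{-1}b\sigma(g)=mb$ and $m\in I_wuI_w$. Lang's theorem for $P$ gives $m=h^{-1}F(h)$ with $h\in P$. Then $gh^{-1}\in J_b(\Qp)$. So the translates of $Y_w$ cover $X_w(b)$. They form a locally finite family, because a bounded subset of $J_b(\Qp)$ is finite modulo $J_b(\Qp)\cap P$.

It remains to see that $Y_w$ is closed in $X_w(b)$. A boundary point has a representative with $g^{-1}b\sigma(g)\in Iu'zI$, where $u'<u$ in the Bruhat order of $M$. A wall of $M$ that separates two alcoves of $M$ also separates the alcoves of $G$ inside them. Hence $u'z<w$. By partial conjugation (\cite{HR}, section 6), such a point lies in a stratum $X_{w'}(b)$ with $\ell(w')\leq\ell(u'z)<\ell(w)$.
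\end{proof}

For basic $w$ we have $M=G$ and $\ell(z)=0$, and $Y_w$ is the variety in theorem \ref{thm:GHN}.

\section{A moduli space of shtukas}\label{sec:moduli}

\subsection{Dieudonn\'e modules}\label{sub:Dieu}

Frobenius twists matter here, so we fix the normalization. For a finite commutative $p$-group scheme or a $p$-divisible group $C$ over $k$, let $\mathbb D(C)$ be Fontaine's contravariant Dieudonn\'e module. Then $\mathbb D(C)/F\mathbb D(C)$ is $k$-linearly isomorphic to the cotangent space $\omega_C$. For a $p$-divisible group, $\mathbb D(C)$ is the value of the prismatic Dieudonn\'e crystal on the prism $(\Zb,(p))$. The crystalline module is $\sigma^*\mathbb D(C)$.

Let $\mathfrak S=\Zb[[t_0,\dots,t_d]]$ with $\sigma(t_i)=t_i^p$, and let $\cE\in\Zb[t_0]$ be an Eisenstein polynomial. Evaluate the prismatic Dieudonn\'e crystal on $(\mathfrak S,(\cE))$. This gives an anti-equivalence from $p$-divisible groups over $\mathfrak S/\cE$ to finite free $\mathfrak S$-modules $\mathfrak M$ with a map $\sigma^*\mathfrak M\to\mathfrak M$ whose cokernel is killed by $\cE$. It holds for every $p$; see \cite{ALB}, section 5.2.

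\subsection{The moduli space}

Let $O$ be the ring of integers in a finite extension of $\Qb$ that contains the reflex field. Scholze and Weinstein define a v-sheaf $\cM^{\mathrm{int}}_{\cG}$ over $\Spd O$ (\cite{SW}, section 25.1). Its points over a perfectoid space consist of an untilt, a $\cG$-shtuka with one leg at the untilt bounded by the local model, and a framing. The framing is an isomorphism with $(G,b\sigma)$ over $\mathcal Y_{[r,\infty)}$ for large $r$. The local model is the closure of the flag variety of $\mu$ in the Beilinson-Drinfeld Grassmannian. Its special fibre is $\Kb\,\Adm\,\Kb/\Kb$ \cite{AGLR}. The definition also applies to quasi-parahoric group schemes.

We use the following facts.

\begin{enumerate}
\item[(S1)] The reduced locus of $\cM^{\mathrm{int}}_{\cG}$ is $X(b)$, functorially in the datum. If a formal scheme $\cM$ represents the sheaf, then $\cM_{\mathrm{red}}^{\perf}=X(b)$. The construction commutes with products. For trivial $\mu$ it gives a disjoint union of copies of $\Spd O$. See \cite{Gl} and \cite{PR2}.
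\item[(S2)] Call the open and closed part over one connected component of the affine flag variety a \emph{component}. A morphism of quasi-parahoric data that is an isomorphism on adjoint groups, and respects the facets, maps each nonempty component isomorphically onto a component (\cite{PR2}, theorem 5.1.2).
\item[(S3)] For $\GL(\Lambda)$ and weights in $\{0,1\}$, the sheaf is represented by the Rapoport-Zink space $\cN$ of $p$-divisible groups with a quasi-isogeny. The shtuka is given by the prismatic Dieudonn\'e module and the framing by the quasi-isogeny (\cite{SW}, theorem 25.1.2; \cite{ALB}, section 4.3).
\item[(S4)] Let $G\subset\GL(\Lambda[1/p])$, with $\mu$ of weights in $\{0,1\}$. Let $\widetilde\cG$ be quasi-parahoric, with $\widetilde\cG(\Zb)$ the stabilizer of $\Lambda\otimes\Zb$. Then $\cM^{\mathrm{int}}_{\widetilde\cG}\to\cN^\Diamond$ is a monomorphism (\cite{PR1}, proposition 3.6.2). Connectedness of $\widetilde\cG_k$ is not needed for this. By separatedness it is enough to consider geometric points, where it follows from the injectivity of the map of affine flag varieties.
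\item[(S5)] The functor from normal flat formal schemes over $O$ to v-sheaves over $\Spd O$ is fully faithful (\cite{SW}, proposition 18.4.1).
\end{enumerate}

Sections \ref{sec:moduli} to \ref{sec:local} prove the following result.

\begin{thm}\label{thm:Y}
Let $(G,\mu)$ be of abelian type and let $b$, $x$ and $Y\neq\emptyset$ be as in section \ref{sub:coarse}. Let $\cM$ be a normal flat formal scheme over $O$ that represents the component containing $Y^{\perf}$. Let $Z\subset\cM_{\mathrm{red}}$ be the reduced closed subscheme with $Z^{\perf}=Y^{\perf}$. Then $\cO_Z=\cO_Y$ inside $\cO_Y^{\perf}$.
\end{thm}

\subsection{The choice of a representation}\label{sub:rep}

The varieties $L/Q$ and $Y$ depend only on the adjoint datum. By (S2), the same is true for the statement of theorem \ref{thm:Y}. A $\Qp$-simple factor on which $\mu_\ad$ is trivial contributes a discrete factor to both $Y$ and $\cM$, by (S1). So we may discard these factors. We then choose a convenient group with the given adjoint group, following Deligne (\cite{De}, 2.3.10).

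In each $\Qp$-simple factor choose a geometric simple factor on which $\mu$ is nontrivial. Since $(G,\mu)$ is of abelian type, this factor has a nontrivial irreducible representation $V_\varpi$ such that on every Galois conjugate of $V_\varpi$ the weights of $\mu$ differ by at most $1$. To find it, take a tensor factor of a constituent of the representation in the definition of abelian type. In type $A$ we may and do take the standard representation. In the other types $V_\varpi$ is the spin representation (type $B$), the standard one (type $C$), or a vector or half-spin representation (type $D$). Exceptional types and triality forms do not occur; see \cite{Se}, section 3.

Take the sum of all conjugates of these representations of $G^{\mathrm{sc}}$. Some multiple $V$ of it is defined over $\Qp$. Let $G_1\subset\GL(V)$ be generated by the image of $G^{\mathrm{sc}}$ and the torus of units of the centre of $\mathrm{End}_{G^{\mathrm{sc}}}(V)$. Lift $\mu_\ad$ to the cocharacter $\mu_1$ whose lowest weight on every isotypic component is $0$. It has weights in $\{0,1\}$ and the same reflex field as $\mu_\ad$.

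The centre of $G_1$ is a torus. So $b_\ad$ lifts to $G_1(\Qb)$, and we can choose the lift with the same Kottwitz invariant as the $\mu_1$-admissible set. The point $x$ also lifts, because $F+\nu$ has finite order. From now on we assume $G=G_1$, and we write $\breve V=V\otimes\Qb$.

For a valuation (additive norm) $v_y$ on $\breve V$, put $\gr_yV=\bigoplus_{r\in\mathbb R}\{v_y\geq r\}/\{v_y>r\}$.

\begin{lem}\label{lem:norms}
After replacing $V$ by a multiple, there are valuations $v_y$ on $\breve V$, indexed by the points $y$ of the extended building, with the following properties.
\begin{enumerate}
\item $v_{\gamma y}(\gamma e)=v_y(e)$ for $\gamma\in G(\Qb)$ and for $\gamma=\sigma$.
\item For $y\in\mathfrak A$ the $S$-weight decomposition splits $v_y$, and $v_{y+z}=v_y+\chi(z)$ on the space of weight $\chi$.
\item Let $y\in\mathfrak A$, with parahoric group scheme $\cG_y$, and let $a$ be a root of the reductive quotient of $\cG_{y,k}$. If $X\in\operatorname{Lie}\cG_{y,k}$ has weight $a$ and lifts a nonzero root vector, then $X$ acts nontrivially on $\gr_yV$.
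\end{enumerate}
\end{lem}

\begin{proof}
First we ignore $\sigma$ and treat one irreducible summand $V'$ of $\breve V$ at a time. Exactly one simple factor $\mathrm{Res}_{F'/\Qb}H$ of $G^{\mathrm{sc}}_{\Qb}$ acts nontrivially on $V'$. It suffices to arrange (3) on $V'$ for the roots of this factor. Landvogt's equivariant toral map of buildings for $G\subset\GL(V)$ (\cite{La}, theorem 2.2.1) gives valuations whose restrictions to $V'$ satisfy (1) for $G(\Qb)$ and (2).

Suppose that $\langle\chi,a^\vee\rangle\in\{0,\pm1\}$ for all weights $\chi$ of $V'$. Then (3) is automatic for $a$. Indeed, the group $\mathrm{SL}_2$ attached to $a$ acts on the semisimplification of $\gr_yV'$ with weights in $\{0,\pm1\}$, not all zero. So its standard representation is a composition factor.

This weight condition holds if $H$ is split, since $\varpi$ is minuscule. Otherwise $H$ is quasi-split and splits over a quadratic extension. Suppose that $H$ has type $A_{2m-1}$, or that it has type $D_m$ and the involution moves $\varpi$. Then $a^\vee$ is either an absolute coroot or a sum of two conjugate ones. In the usual coordinates such a sum is $(\epsilon_i-\epsilon_j)+(\epsilon_{2m+1-j}-\epsilon_{2m+1-i})$ with four distinct indices, respectively $\pm2\epsilon_i$. The weight condition holds again.

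There remain the standard representations of a ramified odd unitary group and of a ramified even orthogonal group. For these we use other valuations. Write $V'=V_0\oplus\bigoplus_{0<|i|\leq m}De_i$, with hyperbolic pairs $e_i,e_{-i}$ and $V_0$ anisotropic. In the orthogonal case $D=F'$ and the form is $q$. In the unitary case $D/F'$ is quadratic and the form is $h$. For $z\in V_0$ put
\[
v(z)=\tfrac12\operatorname{val}q(z),\quad\text{respectively}\quad v(z)=\tfrac12\sup\{\operatorname{val}c\mid c+\bar c=h(z,z)\}.
\]
Let $a_i$ be the weight of $e_i$. Bruhat and Tits (\cite{BT87}, section 2) identify the building of the isometry group equivariantly with a set of valuations. On the apartment these are
\[
v_y\Bigl(z+\sum\lambda_ie_i\Bigr)=\min_i\{v(z),\ \operatorname{val}\lambda_i+a_i(y)\}.
\]
The group $G$ acts by similitudes. Adding the central coordinate of $y$ therefore gives (1) for $G(\Qb)$ and (2).

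The weight condition fails only for the roots $a_i$. An element of the root group of $a_i$ sends $e_{-i}$ to $e_{-i}+z-ce_i$, where $c=q(z)$, respectively $c+\bar c=h(z,z)$. If $a_i$ is a root of the reductive quotient at $y$, then the corresponding root group has as coordinate the class of $z$ in
\[
\{z\mid v(z)\geq-a_i(y)\}/\{z\mid v(z)>-a_i(y)\};
\]
see \cite{BT84}, 4.3. So $X$ sends the class of $e_{-i}$ to a nonzero element of $\gr_yV_0$. This proves (3), also for $p=2$.

Now take the direct sum over all $V'$. The resulting family is determined by $v_{x_0}$. This valuation is given by finitely many lattices, so it is fixed by some power $\sigma^n$. The direct sum of the $n$ conjugates of the family under $\sigma$ is a $\sigma$-equivariant family for $V\otimes_{\Qp}\mathbb Q_{p^n}$.
\end{proof}

The valuation $v_{x_0}$ takes finitely many values $s$ modulo $\mathbb Z$. We replace $V$ by a direct sum of copies, one for each $s$, and we subtract $s$ from all valuations on that copy. Put
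\[
\Lambda=\{e\in\breve V\mid v_{x_0}(e)\geq0\}.
\]
This lattice is $\sigma$-stable, so it is defined over $\mathbb Z_p$. Its stabilizer in $G(\Qb)$ fixes $v_{x_0}$. The map $y\mapsto v_y$ is injective by (1) and (2), because $V$ is faithful and any two points lie in an apartment. So the stabilizer of $\Lambda$ is that of $x_0$. It defines a quasi-parahoric group scheme $\widetilde\cG$ with identity component $\cG$.

By (S2), $\cM$ represents a component of $\cM^{\mathrm{int}}_{\widetilde\cG}$. By (S3)--(S5) we get a morphism $\cM\to\cN$ that is a monomorphism on v-sheaves. The $p$-divisible group at a point $g\Kb$ has Dieudonn\'e module $g\Lambda\subset(\breve V,F)$.

\section{Flags from isogenies}\label{sec:flags}

In this section we show that $\cO_Y\subset\cO_Z$.

\subsection{A chain of constant lattices}

The slopes of $(\breve V,F)$ are the weights of $\nu$, and they lie in $[0,1]$. The slope decomposition is $P$-stable and splits $v_x$. If $e$ has slope $\lambda$, then \eqref{eq:x} and lemma \ref{lem:norms} give
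\[
v_x(Fe)=v_x(e)+\lambda .
\]
So the lattices $\{v_x\geq r\}$ are stable under $P$, $F$ and $pF^{-1}$. Refine this chain using the slope decomposition, so that each quotient belongs to one slope. Take a finite piece
\[
N_0\supset N_1\supset\dots\supset N_m\qquad\text{with } N_m\subset\Lambda\subset N_0 .
\]
On $N_i/N_{i+1}$ the map $F$ is zero if the slope is positive, and bijective if the slope is zero.

Let $U_i$ be the image of $\Lambda\cap N_i$ in $N_i/N_{i+1}$. For $g\in P$ the image of $g\Lambda\cap N_i$ is $gU_i$. The inverse image $Q'$ of $Q$ in $\cP_k$ is smooth, and it stabilizes each $U_i$. So we get a morphism to a product of Grassmannians
\[
\phi\colon L/Q=\cP_k/Q'\to\prod_i\mathrm{Gr}(N_i/N_{i+1}),\qquad g\mapsto(gU_i)_i .
\]

\begin{lem}\label{lem:phi}
The morphism $\phi$ is a closed immersion.
\end{lem}

\begin{proof}
The tangent space of $L/Q$ at the base point is a sum of lines with distinct weights. These weights are the roots $a$ of $L$ with $a(x_0-x)<0$. We show that $d\phi$ is nonzero on each line.

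Let $X\in\operatorname{Lie}\cP_k$ be of weight $a$ and lift a nonzero root vector. By lemma \ref{lem:norms}(3) there is a weight vector $e$ whose class $\bar e\in\gr_xV$ has $X\bar e\neq0$. Taking $e$ in a suitable copy of the original representation and multiplying by a power of $p$, we may assume $v_{x_0}(e)=0$. By lemma \ref{lem:norms}(2), the graded subspace of $\gr_xV$ induced by $\Lambda$ is the sum of the parts of degree $r$ and weight $\chi$ with
\[
r+\chi(x_0-x)\geq0 .
\]
The left side is $0$ for $\bar e$, and it is $a(x_0-x)<0$ for $X\bar e$. So $X$ fails to preserve some $U_i$.

Thus $d\phi$ is injective, and the scheme-theoretic stabilizer of $(U_i)_i$ has the same Lie algebra as $Q'$. It is therefore smooth with identity component $Q'$. As $Q'$ is its own normalizer, the stabilizer equals $Q'$. So $\phi$ is an immersion, and it is proper.
\end{proof}

\subsection{The kernel of the isogeny}

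\begin{prop}\label{prop:A}
We have $\cO_Y\subset\cO_Z$.
\end{prop}

\begin{proof}
We must show that the bijection $Z(k)=Y(k)$ comes from a morphism $Z\to Y$. By lemma \ref{lem:phi}, and since $Z$ is reduced, it is enough to show that each map $g\Kb\mapsto gU_i$ is a morphism on $Z$.

Suppose that $F$ is bijective on $N_i/N_{i+1}$. For a point of $Y$ the subspace $gU_i$ is $F$-stable, and there are finitely many such subspaces. So the map is locally constant on $Y$. Hence it is locally constant on the homeomorphic scheme $Z$.

Now suppose that $F$ is zero on $N_i/N_{i+1}$. Let $\mathbb X_j$ be the $p$-divisible group over $k$ with Dieudonn\'e module $N_j$, and put $D_j=\ker(\mathbb X_0\to\mathbb X_j)$. Let $\mathcal X$ be the $p$-divisible group on $Z$ given by $Z\to\cN$. The quasi-isogeny $\mathbb X_{0,Z}\to\mathcal X$ is an isogeny at every closed point, since $g\Lambda\subset N_0$. This is a closed condition (\cite{RZ}, proposition 2.9) and $Z$ is reduced, so it is an isogeny. Let $C$ be its kernel.

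The fibre of the finite group scheme $C\cap D_{j,Z}$ at $g\Kb$ has Dieudonn\'e module $N_0/(g\Lambda+N_j)$. The length of this module is independent of $g$, because $P$ stabilizes $N_0$ and $N_j$. As $Z$ is reduced, $C\cap D_{j,Z}$ is finite locally free. We obtain a finite locally free subgroup
\[
C_i=(C\cap D_{i+1,Z})/(C\cap D_{i,Z})\subset(D_{i+1}/D_i)_Z .
\]
Its fibre at $g\Kb$ has Dieudonn\'e module $(N_i/N_{i+1})/gU_i$. Since $F=0$, these Dieudonn\'e modules are the cotangent spaces. So we have a surjection
\[
(N_i/N_{i+1})\otimes_k\cO_Z\to\omega_{C_i}
\]
whose fibre at $g\Kb$ has kernel $gU_i$. The target has constant rank, so it is locally free. This is the required morphism to the Grassmannian.
\end{proof}

\section{Lifting to characteristic zero}\label{sec:lift}

We now prove the opposite inclusion over $Y^\circ$. We do not know that $\cM\to\cN$ is an immersion of formal schemes, so it is not enough to construct a $p$-divisible group on $Y^\circ$. We construct one on a flat lift, to which (S5) applies.

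\begin{lem}\label{lem:h}
Let $b_0\in\Kb\,\Adm\,\Kb$ and put $\mathfrak S_0=\Zb[[t_0]]$. There are a finite extension $O'=\mathfrak S_0/\cE$ of $O$, with $\cE$ an Eisenstein polynomial, and an element $h\in\widetilde\cG(\mathfrak S_0[1/\cE])$ such that
\begin{enumerate}
\item $h$ has relative position $\mu$ over the completed local ring at the prime $(\cE)$;
\item $\cE\Lambda_{\mathfrak S_0}\subset h\Lambda_{\mathfrak S_0}\subset\Lambda_{\mathfrak S_0}$;
\item $h(0)=b_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V^0$ be the subspace on which $\mu$ has weight $0$. The point $b_0\Kb$ lies in the local model, which is the closure of its generic fibre. Hence the point $b_0\Lambda/p\Lambda$ of the Grassmannian of $\Lambda_O$ lies in the Zariski closure of the $G$-orbit of $V^0$. This closure is flat over $O$. So there is a finite extension $O'$, with fraction field $E'$, over which the point lifts to a direct summand $U\subset\Lambda_{O'}$ with $U[1/p]=\gamma V^0$ and $\gamma\in G(E')$. Write $O'=\mathfrak S_0/\cE$.

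The completed local ring of $\mathfrak S_0$ at $(\cE)$ is $E'[[\cE]]$. Modify the trivial $\cG$-torsor on the punctured spectrum of $\mathfrak S_0$ at this point by $\gamma\mu(\cE)$. By Ansch\"utz (\cite{An}, corollary 1.2), a torsor under a parahoric group scheme on this punctured spectrum extends to $\mathfrak S_0$. It is then trivial, as $\mathfrak S_0$ is strictly henselian. A trivialization is an element $h\in\cG(\mathfrak S_0[1/\cE])$ that lies in $\gamma\mu(\cE)G(E'[[\cE]])$. This gives (1).

The module $h\Lambda_{\mathfrak S_0}$ and the inverse image of $U$ in $\Lambda_{\mathfrak S_0}$ are both free. They agree at all primes of height one, so they are equal. This gives (2), and for $t_0=0$ it gives $h(0)\Lambda=b_0\Lambda$. So $h(0)^{-1}b_0\in\widetilde\cG(\Zb)$. Multiplying $h$ on the right by this element, we get (3).
\end{proof}

\begin{prop}\label{prop:B}
For $y\in Y^\circ(k)$ we have $\cO_{Z,y}\subset\cO_{Y,y}$.
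\end{prop}

\begin{proof}
Take $A$, $g$, $b_0$, $k_1$ and $k_2$ from lemma \ref{lem:lift}, and $O'$ and $h$ from lemma \ref{lem:h}. Put
\[
\mathfrak S=A[[t_0]],\qquad R=\mathfrak S/\cE=O'[[t_1,\dots,t_d]],\qquad\Phi=k_1hk_2\in\widetilde\cG(\mathfrak S[1/\cE]).
\]
By section \ref{sub:Dieu}, the module $\Lambda_{\mathfrak S}$ with Frobenius $\Phi\sigma$ defines a $p$-divisible group $\mathcal X$ over $R$. The element $g(0)$ identifies the Dieudonn\'e module of its closed fibre with $g(0)\Lambda\subset(\breve V,F)$. By rigidity of quasi-isogenies we get a morphism $f\colon\Spf R\to\cN$.

We claim that $f^\Diamond$ factors through $\cM^{\mathrm{int}}_{\widetilde\cG}$. By (S4) this can be checked v-locally. So consider a point of $\Spd R$ over an affinoid perfectoid $\operatorname{Spa}(B,B^+)$ on whose untilt $t_0,\dots,t_d$ have compatible $p$-power roots. These give a map of prisms $\mathfrak S\to W(B^+)$ with $t_i\mapsto[t_i^\flat]$. The shtuka of $\mathcal X$ at this point is the base change of $(\Lambda_{\mathfrak S},\Phi\sigma)$. It is therefore induced by the trivial $\widetilde\cG$-torsor with Frobenius $\Phi\sigma$.

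This $\widetilde\cG$-shtuka is bounded by the local model. The integral factors $k_1$ and $k_2$ do not affect the bound. The factor $h$ is pulled back from the $p$-adic completion of $O'[t_0^{1/p^\infty}]$. Over that ring the bound holds on the generic fibre, by lemma \ref{lem:h}(1). So it holds everywhere, because the generic fibre is dense and the local model is closed.

We still have to show that the framing respects the $G$-structure. For this we use Dwork's trick, as in \cite{Gl}. Write the framing as $g(0)\eta$. It comes from a quasi-isogeny, so $\eta$ is a section of $\GL(V)$ on $\mathcal Y_{[r,\infty]}$ for large $r$. Modulo $(t_0,\dots,t_d)$, the group $\mathcal X$ and its quasi-isogeny are constant. So for a suitable pseudo-uniformizer $\pi$ of $B^+$ we have
\begin{equation}\label{eq:eta}
\eta\Phi=b_0\sigma(\eta),\qquad\eta\equiv1\bmod[\pi].
\end{equation}
Put $\Phi_n=\Phi\sigma(\Phi)\cdots\sigma^{n-1}(\Phi)$ and $b_n=b_0\sigma(b_0)\cdots\sigma^{n-1}(b_0)$ for $n\geq1$. Then $\eta=b_n\sigma^n(\eta)\Phi_n^{-1}$. For large $r$ the matrices $b_n$ and $p^n\Phi_n^{-1}$ are integral on $\mathcal Y_{[r,\infty]}$. On the other hand, $\sigma^n(\eta)-1$ is $[\pi]^{p^n}$ times a matrix that is bounded independently of $n$. Hence
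\[
\eta=\lim_{n\to\infty}b_n\Phi_n^{-1}.
\]
Since $G$ is closed in $\GL(V)$, it follows that $\eta$ is a section of $G$. This proves the claim. It also shows that \eqref{eq:eta} determines $\eta$.

The image of $\Spd R$ lies in the component $\cM^\Diamond$ that contains $y$. The ring $R$ is normal and flat over $O$. So (S5) gives a morphism of formal schemes $\tilde f\colon\Spf R\to\cM$.

Now restrict to $R/t_0=k[[t_1,\dots,t_d]]=\widehat\cO_{Y,y}$. Here $\Phi$ becomes $k_1b_0k_2=g^{-1}b\sigma(g)$, and $\eta=g(0)^{-1}g$ solves \eqref{eq:eta}. So the framing is $g$. Thus on $\Spd\widehat\cO_{Y,y}$ the map $\tilde f^\Diamond$ agrees with the map given by $Y^{\perf}\subset X(b)$. Evaluate both maps at a continuous embedding of $\widehat\cO_{Y,y}$ into a perfectoid field. We find that the restriction to $Y^{\perf}$ of any local function on $\cM$ lies in
\[
\cO_{Y,y}^{\perf}\cap\widehat\cO_{Y,y}=\cO_{Y,y}.
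\]
The equality holds because, for $q=p^n$, the monomials in the $t_i^{1/q}$ with exponents less than $q$ form a basis of $\cO_{Y,y}^{1/q}$ over $\cO_{Y,y}$, and also of $\widehat\cO_{Y,y}^{1/q}$ over $\widehat\cO_{Y,y}$. These restrictions are exactly the elements of $\cO_{Z,y}$.
\end{proof}

\section{Proof of the local theorem \ref{thm:local}}\label{sec:local}

Proposition \ref{prop:A} gives $\cO_Y\subset\cO_Z$. Proposition \ref{prop:B} gives the opposite inclusion over $Y^\circ$, and lemma \ref{lem:split} extends it to all of $Y$. This proves theorem \ref{thm:Y}. In other words, $Y^{\perf}\subset X(b)$ is the perfection of a closed immersion $Y\to\cM$.

Now let $w$ be pure, and choose $b$ and $x$ by proposition \ref{prop:pure}. The closed immersion identifies $Y_w$ and $\overline Y_w$ with the reduced subschemes of $\cM$ on the same sets. By proposition \ref{prop:pure}, the $J_b(\Qp)$-translates of the first are the irreducible components of $\cM_w$. The translates of the second are their closures. This proves theorem \ref{thm:local}.

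\section{Proof of the main theorem \ref{thm:main}}

Suppose first that $K^p$ is neat. The canonical integral model is constructed in \cite{PR1} and \cite{DHKZ}. We use the following form of uniformization, proved in \cite{PR1}, theorem 1.3.3, together with \cite{GLX} and \cite{DHKZ}.

Let $z\in\cS(k)$ have class $[b]$. Then $\cM$ exists, and there is a morphism $\Theta_z$ from $\cM\times\mathsf G(\mathbb A_f^p)/K^p$ to the integral model. It is compatible with the shtukas and with change of $K^p$, and it induces isomorphisms on completed local rings. It identifies
\[
\mathsf I_z(\mathbb Q)\backslash\bigl(\cM(k)\times\mathsf G(\mathbb A_f^p)/K^p\bigr)
\]
with the isogeny class of $z$. Here $\mathsf I_z(\mathbb Q)$ is the group of self-quasi-isogenies that respect the tensors. It embeds in $\mathsf G(\mathbb A_f^p)$ and is discrete in $J_b(\Qp)\times\mathsf G(\mathbb A_f^p)$.

\subsection{The components}

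Let $w$ be basic. Then $\Theta_z$ maps $\cM_w$ to $\cS_w$, and we claim that this map is \'etale. Let $R$ be the completed local ring of $\cS_w$ at a point of the image. It is reduced, and $\Theta_z^{-1}$ gives a point of $\cM(\Spf R)$. We must show that this point lies in $\cM_w$.

The $G$-isocrystal on $R^{\perf}$ has class $[b]$ everywhere and $R$ is strictly henselian. So the isocrystal is constant (\cite{FS}, theorem I.2.1). A trivialization frames the shtuka and gives a point of $X_w(b)(R^{\perf})$. Since $b$ is basic, two framings of one shtuka over the connected sheaf $\Spd R$ differ by an element of $J_b(\Qp)$ (\cite{FS}, theorem III.0.2). So our point also lies in $X_w(b)$. This proves the claim.

Let $z$ run through representatives of the basic isogeny classes, and put
\begin{equation}\label{eq:Xi}
\Xi_w=\coprod_z\mathsf I_z(\mathbb Q)\backslash\bigl(J_b(\Qp)\times\mathsf G(\mathbb A_f^p)\bigr)/(J_w\times K^p).
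\end{equation}
For a representative $\xi=(j,h)$ put $\Gamma_\xi=\mathsf I_z(\mathbb Q)\cap\xi(J_w\times K^p)\xi^{-1}$. This group is discrete and compact, hence finite. It is trivial because $K^p$ is neat.

By theorems \ref{thm:GHN} and \ref{thm:local}, the scheme $\cM_w$ is the disjoint union of copies of $Y_w$ indexed by $J_b(\Qp)/J_w$. So the $\Theta_z$ give a morphism $\coprod_{\xi\in\Xi_w}Y_w\to\cS_w$ that is \'etale and bijective on $k$-points. It is therefore an isomorphism. In particular $\Xi_w$ is finite, and $\#\Xi_w$ is the number of irreducible components of $\cS_w$.

For arbitrary $K^p$ choose a neat normal open subgroup $K'$. The isomorphism at level $K'$ is equivariant for $K^p/K'$. Passing to quotient stacks gives part (1) of theorem \ref{thm:main}.

\subsection{Their closures}

Again let $K^p$ be neat. The composition of the closed immersion $j\overline Y_w\times\{h\}\to\cM\times\{h\}$ with $\Theta_z$ is proper and unramified, hence finite. For arbitrary $K^p$ we compose further with a finite \'etale cover of stacks. It remains to make these morphisms injective on $k$-points by shrinking $K^p$.

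The set $\Delta$ of $\gamma\in J_b(\Qp)$ with $\gamma\overline Y_w\cap\overline Y_w\neq\emptyset$ is bounded. Two points of $j\overline Y_w\times\{h\}$ with the same image in $\cS$ differ by an element of the finite set
\[
\mathsf I_z(\mathbb Q)\cap\bigl(j\Delta j^{-1}\times hK^ph^{-1}\bigr).
\]
There are finitely many representatives $(j,h)$. So we can choose a normal open subgroup $K'\subset K^p$ such that no $hK'h^{-1}$ contains a nontrivial element of the corresponding set. At any level inside $K'$, every component has a representative $(j,h\kappa)$ with $\kappa\in K^p$. Since $K'$ is normal, the morphism $\overline Y_w\to\cS$ for this component is injective. A finite unramified morphism that is injective on $k$-points is a closed immersion. This proves part (2).

\end{document}
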